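\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{On uncommon systems of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

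\begin{abstract}
A linear system over $\F_q$ is \emph{common} if random two-colourings of $\F_q^n$ asymptotically minimise its number of monochromatic solutions. Kam\v{c}ev, Liebenau and Morrison proved that, for odd $q$, an irredundant system is uncommon as soon as four of its variables have only two degrees of freedom.

We extend this to every number of degrees of freedom and every finite field. An irredundant system is uncommon if it contains a subsystem of complexity $d$ with at most $d$ degrees of freedom, or with fewer than $2^{d-40}$ variables. For $q\ge3$ the first bound is best possible for every $d$, and the second is best possible up to a constant factor. In particular, unlike for graphs, there are configurations of arbitrarily large girth that lie in no common system. We also prove that seven variables with three degrees of freedom force uncommonness, which is again best possible, and we extend a theorem of Altman and Liebenau and of Dong, Li and Zhao to systems of even girth.
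\end{abstract}

\maketitle

\section{Introduction}

Ramsey-type theorems in additive combinatorics say that no colouring can avoid certain linear patterns. Their quantitative versions ask how rare the monochromatic copies of a pattern can be made, and the first colouring to try is a random one. Following Saad and Wolf~\cite{sw}, a system of homogeneous linear equations over $\F_q$ is called \emph{common} if, as $n\to\infty$, no two-colouring of $\F_q^n$ has asymptotically fewer monochromatic solutions than a random one. Otherwise it is \emph{uncommon}.

The notion comes from graph theory. There, Thomason~\cite{thomason} showed that $K_4$ is uncommon, and Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{jst} showed that so is every graph containing $K_4$. Obstructions of this strong kind need short cycles: Kr\'al', Volec and Wei~\cite{kvw} proved that every graph of sufficiently large girth is a subgraph of a common graph. On the arithmetic side, the common single equations are known through the work of Cameron, Cilleruelo and Serra~\cite{ccs}, Saad and Wolf~\cite{sw}, and Fox, Pham and Zhao~\cite{fpz}. This paper is about the subsystems that play the role of $K_4$.

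We use the terminology of~\cite{klm}. An \emph{$(m\times k)$-system} consists of $m$ linearly independent equations in $k$ variables, and it has $k-m$ \emph{degrees of freedom}. A system $L$ \emph{induces} a system $H$ on a set $B$ of its variables if the restriction to $B$ of every solution of $L$ is a solution of $H$. It is \emph{irredundant} if it induces no equation $x_i=x_j$ with $i\ne j$. Its \emph{girth} $s(L)$ is the least number of non-zero coefficients in a non-trivial equation that it induces.

Kam\v{c}ev, Liebenau and Morrison~\cite{klm} proved that, for odd $q$, every irredundant system inducing a $(2\times4)$-system is uncommon. The case of four-term progressions was obtained independently by Versteegen~\cite{versteegen}, and Altman~\cite{altman} found a shorter proof of it. Later Altman and Liebenau~\cite{al}, and independently Dong, Li and Zhao~\cite{dlz}, showed that over large prime fields $L$ is uncommon if $s=s(L)$ is odd and $L$ induces a $(2\times(s+1))$-system. In all of these results the subsystem has two equations. Moreover, once it has more than four variables, an assumption on the girth of the whole system is needed.

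Our main result needs no such assumption. Parametrise the solutions of a system $H$ by linear forms $\psi_1,\dots,\psi_\ell$, one for each variable. We say that $H$ has \emph{complexity at least $d$} if the tensor powers $\psi_1^{\otimes d},\dots,\psi_\ell^{\otimes d}$ are linearly dependent. Over large prime fields this agrees with the true complexity of Gowers and Wolf~\cite{gw1,gw2}, but we only use the algebraic definition.

\begin{thm}\label{t:main}
Let $q$ be a prime power, let $1\le m<k$ and $d\ge1$, and let $L$ be an irredundant $(m\times k)$-system over $\F_q$. Suppose that $L$ induces a system $H$ of complexity at least $d$. If
\begin{enumerate}
\item $H$ has at most $d$ degrees of freedom, or
\item $H$ has fewer than $2^{d-40}$ variables,
\end{enumerate}
then $L$ is uncommon.
\end{thm}

For all $q\ge3$ and $d\ge1$ there is an irredundant common system of complexity at least $d$ with $d+1$ degrees of freedom and $3\cdot2^{d-1}$ variables (see Subsection~\ref{ss:sharp}). So (i) is best possible, and the largest complexity of an irredundant common system with at most $k$ variables and a non-zero solution is $\log_2k+O(1)$.

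The symmetric tensors of order $r$ in $r$ variables form a space of dimension $\binom{2r-1}{r}$. Hence (i) gives a criterion that depends only on the size of the subsystem.

\begin{cor}\label{c:count}
Let $L$ be an irredundant $(m\times k)$-system over $\F_q$ with $m<k$. If $L$ induces a system with $r\ge1$ degrees of freedom and more than $\binom{2r-1}{r}$ variables, then $L$ is uncommon.
\end{cor}

The case $r=2$ is the main theorem of~\cite{klm}, now for all $q$. For another example, fix $r(r-1)+2$ distinct points of a large enough field, and let $H$ be the system satisfied by the values at these points of a polynomial of degree less than $r$. For $r=2$ and equally spaced points this is a four-term progression. The system $H$ has $r$ degrees of freedom, complexity at least $r$ and girth $r+1$. Thus there are systems of arbitrarily large girth that no irredundant common system induces, in contrast with the theorem of~\cite{kvw}.

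For three degrees of freedom we find the exact threshold.

\begin{thm}\label{t:seven}
Let $q$ be a prime power and let $L$ be an irredundant system over $\F_q$. If $L$ induces a $(4\times7)$-system, then $L$ is uncommon.
\end{thm}

For $q\ge 3$ the example of Subsection~\ref{ss:sharp} with $d=2$ is a common $(3\times6)$-system, so seven cannot be lowered. Our last result contains the theorem of~\cite{al,dlz}, for all finite fields, and adds its counterpart for even girth.

\begin{thm}\label{t:girth}
Let $q$ be a prime power, let $L$ be an irredundant $(m\times k)$-system over $\F_q$ with $m<k$, and let $s=s(L)$. Then $L$ is uncommon if
\begin{enumerate}
\item $s$ is odd and $L$ induces a $(2\times(s+1))$-system, or
\item $s$ is even and $L$ induces a $(3\times(s+2))$-system.
\end{enumerate}
\end{thm}

In particular, if $3\le m<k$, then every irredundant $(m\times k)$-system whose $m\times m$ minors are all non-zero is uncommon. Two equations do not suffice in (ii), as there are common $(2\times5)$-systems of girth four~\cite{klm2}.

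Section~\ref{s:prelim} contains the functional form of commonness and some linear algebra. In Section~\ref{s:split} we prove our main technical result, Theorem~\ref{t:select}. It says that in a common system certain extremal subsystems have two non-zero solutions with disjoint supports. We deduce Theorem~\ref{t:main} in Section~\ref{s:main}, prove Theorems~\ref{t:seven} and~\ref{t:girth} in Section~\ref{s:three}, and finish with open questions in Section~\ref{s:rems}.

\section{Preliminaries}\label{s:prelim}

From now on $L$ is an irredundant $(m\times k)$-system with $1\le m<k$, and $Z\se\F_q^k$ is its solution space. Let $v_i\in Z^*$ be the $i$th coordinate functional. Irredundancy says that the $v_i$ are distinct. For $B\se[k]$ let $V_B$ be the span of $\{v_i:i\in B\}$, and call $r(B):=\dim V_B$ the \emph{rank} of $B$. All vector spaces below are finite, all maps denoted by $\phi$ are linear, and $\chi$ is a fixed non-trivial additive character of $\F_q$.

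The solutions of $L$ in a vector space $U$ are the tuples $(\phi(v_1),\dots,\phi(v_k))$ with $\phi:Z^*\to U$. For $f:U\to\R$ and a uniformly random solution $(x_1,\dots,x_k)$ in $U$, put
\[
\Phi(B,f):=\E\prod_{i\in B}f(x_i)=|U|^{-r(B)}\sum_{\phi:V_B\to U}\ \prod_{i\in B}f(\phi(v_i)).
\]
Let $\cE$ be the family of non-empty subsets of $[k]$ of even size. Expanding the monochromatic density $\Phi([k],\frac{1+f}2)+\Phi([k],\frac{1-f}2)$ turns \cite[Proposition~2.1]{klm} into the following.

\begin{prop}\label{p:functional}
The system $L$ is common if and only if $\sum_{B\in\cE}\Phi(B,f)\ge0$ for all $n$ and all $f:\F_q^n\to[-1,1]$.
\end{prop}

As in~\cite{klm}, it follows that a system which is common over $\F_q$ is common over every finite extension of $\F_q$. The hypotheses of our theorems survive extending the field. So, except in Subsection~\ref{ss:sharp}, \emph{we assume that $q>2k$}. In particular,
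\begin{equation}\label{e:union}
\text{no vector space over $\F_q$ is a union of at most $k$ proper subspaces.}
\end{equation}

\subsection{Relations and defects}

Vectors in $\F_q^k$ are multiplied coordinatewise, and $c|_B$ is obtained from $c$ by setting the coordinates outside $B$ to zero. Let $Z^d$ be the span of all products of $d$ elements of $Z$, so that $Z^0$ is spanned by the all-ones vector. A \emph{$d$-relation} is a vector $c$ orthogonal to $Z^d$, or equivalently one with $\sum_ic_iv_i^{\otimes d}=0$. Thus the $1$-relations are the equations induced by $L$. The support of a non-zero $d$-relation is called \emph{$d$-cyclic}, and a set containing a $d$-cyclic set is called \emph{$d$-dependent}. If $L$ induces on $B$ a system of complexity at least $d$ with $r$ degrees of freedom, then $B$ is $d$-dependent and $r(B)\le r$.

We will often use the following fact, familiar from Cayley--Bacharach theorems: if $c$ is a $d$-relation with $d\ge1$ and $y\in Z$, then $cy$ is a $(d-1)$-relation.

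We also need to measure how far a vector $c\in\F_q^k$ is from being a relation. For $a,b\ge0$ let $\rho_{a,b}(c)$ be the rank of the bilinear form
\[
\langle x,x'\rangle_c:=\sum_i c_ix_ix_i'\qquad(x\in Z^a,\ x'\in Z^b),
\]
and define the \emph{defect} $\delta_d(c):=\sum_{a+b=d}\rho_{a,b}(c)$. The $\rho_{a,b}(c)$ are the classical catalecticant ranks of $\sum_i c_iv_i^{\otimes d}$, and their sum is a version of the partial derivative measure of~\cite{nw}.

\begin{lem}\label{l:defect}
Let $c\in\F_q^k$ and $d\ge1$.
\begin{enumerate}
\item If $c$ is a $d$-relation, then $\delta_d(c)=0$. Otherwise $\rho_{a,b}(c)\ge1$ whenever $a+b=d$, and so $\delta_d(c)\ge d+1$.
\item Changing one coordinate of $c$ changes $\delta_d(c)$ by at most $d+1$.
\item If $y,z\in Z$ and $cyz=0$, then $\delta_d(c)\ge\delta_{d-1}(cy)+\delta_{d-1}(cz)$.
\item If $B=\supp c$, then $\rho_{1,1}(c)\ge2r(B)-|B|$.
\end{enumerate}
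\end{lem}

\begin{proof}
Part (i) holds because the products $xx'$ with $x\in Z^a$ and $x'\in Z^b$ span $Z^d$. In (ii), each of the $d+1$ forms changes by a form of rank at most one.

For (iii), let $a+b=d$. Consider the matrix of values of $\langle\cdot,\cdot\rangle_c$ with two blocks of rows, indexed by $yZ^{a-1}$ and $Z^a$, and two blocks of columns, indexed by $Z^b$ and $zZ^{b-1}$. Its rank is $\rho_{a,b}(c)$. Its top right block vanishes because $cyz=0$, and its diagonal blocks have ranks $\rho_{a-1,b}(cy)$ and $\rho_{a,b-1}(cz)$. Hence
\[
\rho_{a,b}(c)\ge\rho_{a-1,b}(cy)+\rho_{a,b-1}(cz),
\]
where blocks and terms with a negative index are omitted. Now sum over $a+b=d$.

For (iv), the form $\langle\cdot,\cdot\rangle_c$ is non-degenerate on $\F_q^B$. Its restriction to a subspace of dimension $r(B)$ therefore has a radical of dimension at most $|B|-r(B)$.
\end{proof}

\subsection{Positive sets and split sets}

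\begin{defn}
A set $B\se[k]$ is \emph{positive} if $\Phi(B,f)\ge0$ for all $n$ and all $f:\F_q^n\to\R$. It is \emph{split} if there are $y,z\in Z$, neither of them identically zero on $B$, such that $y_iz_i=0$ for all $i\in B$. We then say that $y$ and $z$ \emph{split} $B$.
\end{defn}

Equivalently, $B$ is split if the vectors $v_i$ with $i\in B$ are covered by two proper subspaces of $V_B$. A split set has rank at least two. Positive sets are the analogue of the positive graphs of~\cite{achll}.

\section{Reducing the problem to split sets}\label{s:split}

Theorem~3.1 of~\cite{klm} reduces uncommonness to a property of the smallest even subsystems. The next theorem allows a much wider choice of what `smallest' means, and its conclusion is a statement in linear algebra.

\begin{thm}\label{t:select}
Suppose that $L$ is common. Let $j,d\ge0$ be integers, let $\alpha,\beta,\lambda\ge0$, and suppose that some member of $\cE$ is $j$-cyclic. Among the vectors $c$ whose support is a $j$-cyclic member of $\cE$, consider those that minimise
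\[
\alpha|\supp c|+\beta\, r(\supp c)+\lambda\,\delta_d(c).
\]
At least one of them has a support that is positive and split.
\end{thm}

\subsection{Positive sets are split}

The next lemma is proved by repeated amalgamation, in the spirit of the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{nr}.

\begin{lem}\label{l:glue}
Let $u_1,\dots,u_b$ be distinct vectors that span a space $V\neq\{0\}$ and are not covered by two proper subspaces of $V$. Then there are a space $U$ and a function $g:U\to\R$ such that
\[
\sum_{\phi:V\to U}\ \prod_{i=1}^b g(\phi(u_i))<0.
\]
If also $u_i\ne-u_j$ for all $i\ne j$, then $g$ can be chosen to be even. In particular, every positive member of $\cE$ is split.
\end{lem}

\begin{proof}
Given $g:U\to\R$ and a family $\cW$ of subspaces of $U$, let $T(g,\cW)$ be the displayed sum restricted to those $\phi$ whose image lies in no member of $\cW$.

First let $U=V$ and let $\cW$ consist of all proper subspaces. Put $g(u_1)=-1$ and $g(u_i)=1$ for $i>1$, and let $g$ vanish elsewhere. Only bijections $\phi$ are counted. A bijection with a non-zero term permutes the $u_i$, so its term is $-1$. The identity is such a bijection, and hence $T(g,\cW)<0$. If an even function is wanted, put also $g(-u_i)=g(u_i)$ and argue in the same way with the sets $\{\pm u_i\}$.

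Now take $(U,g,\cW)$ with $T(g,\cW)<0$, with $g$ even if required, and with $|\cW|$ as small as possible. It suffices to show that $\cW$ is empty, so suppose that $W\in\cW$ and write $U=W\oplus X$. Let
\[
U'=W\oplus X_1\oplus\dots\oplus X_t,
\]
where the $X_l$ are copies of $X$. Put $U_l=W\oplus X_l$, and let $\pi:U'\to U$ be the linear map that identifies each $U_l$ with $U$. Let $g'$ equal $g\circ\pi$ on $\bigcup_lU_l$ and vanish elsewhere, so that $g'$ is even if $g$ is. Let $\cW'=\{\pi^{-1}(W'):W'\in\cW\sm\{W\}\}$.

Suppose that $\phi':V\to U'$ sends every $u_i$ into $\bigcup_lU_l$. We claim that its image lies in a single $U_l$. This is clear if the image lies in $W$, so assume that $\phi'(u_i)\in U_l\sm W$ for some $i$ and $l$. The preimages of $U_l$ and of $W+\sum_{l'\ne l}X_{l'}$ cover $u_1,\dots,u_b$, and the second preimage misses $u_i$. By hypothesis the first is all of $V$, as claimed.

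A map $\phi:V\to U$ has exactly $t$ such lifts $\phi'$ if its image is not contained in $W$, and exactly one otherwise. Therefore
\[
T(g',\cW')=t\,T(g,\cW)+T_0,
\]
where $T_0$ does not depend on $t$. This is negative for large $t$, contrary to the choice of $\cW$.
\end{proof}

\subsection{Profiles}

A \emph{profile} is a function $w$ on the subsets of $[k]$ that lies in the closed convex hull of the functions $B\mapsto\Phi(B,f)$, where $n\ge1$ and $f:\F_q^n\to[-1,1]$. If $f\otimes g$ denotes the function $(x,x')\mapsto f(x)g(x')$, then $\Phi(B,f\otimes g)=\Phi(B,f)\Phi(B,g)$. Hence a product of profiles is a profile. If $L$ is common, then Proposition~\ref{p:functional} gives
\begin{equation}\label{e:profile}
\sum_{B\in\cE}w(B)\ge0\qquad\text{for every profile }w.
\end{equation}
The use of tensor products to single out subsystems of low rank comes from~\cite{altman,al}, and we break ties in the next proof as Altman and Liebenau~\cite{al} do.

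\begin{lem}\label{l:dominant}
Suppose that $L$ is common, and let $w$ be a profile that is not identically zero on $\cE$. Then the maximum of $|w|$ on $\cE$ is attained at a set that is positive, and hence split.
\end{lem}

\begin{proof}
Let $\cB$ be the family of maximisers, and suppose that none of them is positive. After rescaling and adding unused coordinates, we find one $n$ and functions $g_B:\F_q^n\to[-1,1]$ with $\Phi(B,g_B)<0$ for all $B\in\cB$. Each $\Phi(B,g)$ is a polynomial in the values of $g$. Choose $g:\F_q^n\to(0,1)$ at which any two of these polynomials that are not identical take different values. Let $B_0\in\cB$ maximise the positive number $\Phi(B,g)$. Every $B\in\cB$ that ties with $B_0$ has the same polynomial as $B_0$, and so has $\Phi(B,g_{B_0})<0$. Thus for a large integer $a$ the profile $w'(B)=\Phi(B,g)^a\,\Phi(B,g_{B_0})$ has a negative sum over $\cB$. For a large even integer $b$ the profile $w^bw'$ then violates~\eqref{e:profile}.
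\end{proof}

Our profiles come from polynomials, as does Gowers's construction for four-term progressions~\cite{gowers}. Since convex combinations are allowed, we can choose the polynomials at random, and no equidistribution theorem is needed.

\begin{lem}\label{l:profiles}
The following functions of $B$ are profiles:
\begin{enumerate}
\item $\eps^{|B|}$ for $0<\eps\le1$, and $q^{-r(B)}$;
\item $\kappa_j(B):=q^{-|B|}\,|\{c:c\text{ is a $j$-relation with support }B\}|$, for $j\ge0$;
\item $\E_c\prod_{l=1}^Nq^{-\rho_{a_l,b_l}(c)}$, for any integers $a_l,b_l\ge0$, where $c$ is a uniformly random vector with support $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Constant functions give $\eps^{|B|}$. Next let $F:\F_q^t\to[-1,1]$ and $d_1,\dots,d_t\ge0$, and let $y^{(l)}\in Z^{d_l}$ be independent and uniformly random. We claim that
\begin{equation}\label{e:poly}
B\mapsto\E\prod_{i\in B}F\big(y^{(1)}_i,\dots,y^{(t)}_i\big)
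\end{equation}
is a profile. Let $P_l$ be a uniformly random homogeneous polynomial of degree $d_l$ in $n$ variables, independently for each $l$, and let $f=F(P_1,\dots,P_t)$. A random solution $(x_1,\dots,x_k)$ in $\F_q^n$ is an $n\times k$ array whose rows are independent uniform elements of $Z$. With probability $1-o(1)$ these rows span $Z$. For every such array the vector $(P_l(x_i))_{i\in[k]}$, being a uniformly random linear combination of the products of $d_l$ rows, is uniform on $Z^{d_l}$. So $\E_f\Phi(B,f)$ tends to~\eqref{e:poly} as $n\to\infty$, which proves the claim.

Taking $t=d_1=1$ and $F=\mathbf 1_{\{0\}}$ gives $q^{-r(B)}$. Taking $t=1$, $d_1=j$ and $F(\xi)=q^{-1}\sum_{\gamma\ne0}\chi(\gamma\xi)$ gives (ii). For (iii) use the degrees $a_1,b_1,\dots,a_N,b_N$ and the real-valued function
\[
F(\xi_1,\xi_1',\dots,\xi_N,\xi_N')=\E_{\gamma\ne0}\,\chi\Big(\gamma\sum_l\xi_l\xi_l'\Big),
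\]
and recall that the average of $\chi$ over the values of a bilinear form of rank $\rho$ is $q^{-\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:select}]
By Lemma~\ref{l:profiles}, for each $N$ the function
\[
w_N(B)=\kappa_j(B)\,q^{-\alpha N|B|-\lfloor\beta N\rfloor r(B)}\,\E_c\,q^{-\lfloor\lambda N\rfloor\delta_d(c)}
\]
is a profile. It vanishes at $B\in\cE$ unless $B$ is $j$-cyclic. In that case $w_N(B)=\Theta(q^{-N\tau(B)})$ as $N\to\infty$, where $\tau(B)$ is the least value of $\alpha|B|+\beta r(B)+\lambda\delta_d(c)$ over all $c$ with support $B$. For large $N$, every maximiser of $w_N$ on $\cE$ thus minimises $\tau$ among the $j$-cyclic members of $\cE$. Now apply Lemma~\ref{l:dominant}.
\end{proof}

We record a first consequence, which lets us pass from odd sets to even ones.

\begin{cor}\label{c:parity}
Suppose that $L$ is common. Then $s(L)\ge3$. Moreover, if $j\ge1$, then every $j$-cyclic set $C$ contains a $(j-1)$-cyclic set $C'\in\cE$ with $|C\sm C'|\le1$.
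\end{cor}

\begin{proof}
Every two-element set is $0$-cyclic, and if $s(L)\le2$ then one of them has rank at most one. Theorem~\ref{t:select} with $j=0$ and $(\alpha,\beta,\lambda)=(0,1,0)$ would then give a split set of rank at most one, which is impossible.

So the $v_i$ are non-zero and pairwise non-proportional, and in particular $|C|\ge2$. Let $C'=C$ if $|C|$ is even, and otherwise delete one element of $C$ to obtain $C'$. By~\eqref{e:union} there is $y\in Z$ with $C\cap\supp y=C'$. If $c$ is a $j$-relation with support $C$, then $cy$ is a $(j-1)$-relation with support $C'$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We assume that $L$ is common and bound the rank and the size of its $d$-dependent sets from below. Both bounds are proved by induction on $d$. The idea is that a split $d$-cyclic set contains two disjoint $(d-1)$-dependent sets of smaller rank. Theorem~\ref{t:select} only applies to even sets, so we may first have to delete an element. This destroys the relation, and the defect records how much has been lost.

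\subsection{Degrees of freedom}

Since $s(L)\ge3$, the following implies Theorem~\ref{t:main}(i).

\begin{prop}\label{p:rank}
If $L$ is common and $d\ge1$, then every $d$-dependent set has rank at least $d+s(L)-2$.
\end{prop}

\begin{proof}
Any $s(L)-1$ of the $v_i$ are linearly independent, which gives the case $d=1$. Let $d\ge2$ and put $r_0=d+s(L)-3$. By induction every $(d-1)$-dependent set has rank at least $r_0$. Suppose that a non-zero $d$-relation $c$ has a support $C$ of rank at most $r_0$. Take $C'\se C$ as in Corollary~\ref{c:parity}. By Lemma~\ref{l:defect}(i) and (ii) we have $\delta_d(c|_{C'})\le d+1$.

Apply Theorem~\ref{t:select} with $j=d-1$ and $(\alpha,\beta,\lambda)=(0,d+2,1)$. Comparing with $c|_{C'}$, we obtain a vector $c^*$ whose support $B$ is split and $(d-1)$-cyclic, and which satisfies
\[
(d+2)\,r(B)+\delta_d(c^*)\le(d+2)\,r_0+d+1.
\]
As $r(B)\ge r_0$, this forces $r(B)=r_0$ and $\delta_d(c^*)\le d+1$. Let $y$ and $z$ split $B$. By Lemma~\ref{l:defect}(iii),
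\[
\delta_{d-1}(c^*y)+\delta_{d-1}(c^*z)\le d+1<2d.
\]
So by Lemma~\ref{l:defect}(i) one of the non-zero vectors $c^*y$ and $c^*z$, say $c^*y$, is a $(d-1)$-relation. The solution $z$ vanishes on $\supp(c^*y)$ but not on all of $B$. Hence $\supp(c^*y)$ is a $(d-1)$-dependent set of rank less than $r_0$, a contradiction.
\end{proof}

\subsection{The number of variables}

The next proposition gives Theorem~\ref{t:main}(ii). We have not tried to optimise the constant.

\begin{prop}\label{p:size}
If $L$ is common, then every $d$-dependent set has at least $2^{d-40}$ elements.
\end{prop}

\begin{proof}
Let $\sigma_d$ be the least size of a $d$-dependent set, with $\sigma_d=\infty$ if there is none. We start with a weaker bound. If $y$ and $z$ split a $j$-cyclic set $B$, where $j\ge1$, then multiplying a $j$-relation with support $B$ by $y$ and by $z$ shows that
\begin{equation}\label{e:halves}
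B\cap\supp y\ \text{ and }\ B\cap\supp z\ \text{ are disjoint $(j-1)$-cyclic sets.}
\end{equation}
Let $d\ge2$ and $\sigma_d<\infty$. Corollary~\ref{c:parity} and Theorem~\ref{t:select} with $(\alpha,\beta,\lambda)=(1,0,0)$ give a split $(d-1)$-cyclic set of size at most $\sigma_d$. So $\sigma_d\ge2\sigma_{d-2}$ by~\eqref{e:halves}. As $\sigma_0=2$ and $\sigma_1\ge3$, it follows that
\begin{equation}\label{e:weak}
\sigma_d\ge2^{1+d/2}\qquad\text{for all }d\ge0.
\end{equation}

For $d\ge40$ define
\[
\lambda_d=2^{d-39-\lfloor d/2\rfloor/2},\qquad
\eta_d=\sum_{i>d}2(i+1)2^{-\lfloor i/2\rfloor/2},\qquad
\mu_d=2^{d-40}(1+\eta_d).
\]
The sequence $\lambda_d$ is increasing, and $\eta_d\le2^{5/4}\sum_{i>40}(i+1)2^{-i/4}<1$. For $d>40$ we have
\begin{equation}\label{e:rec}
\mu_d=2\mu_{d-1}-(d+1)\lambda_d.
\end{equation}
Write $\cost_d(c)=|\supp c|+\lambda_d\,\delta_d(c)$.

\begin{claim}\label{cl:cost}
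If $d\ge40$ and $\supp c$ is $(\lfloor d/2\rfloor-2)$-dependent, then $\cost_d(c)\ge\mu_d$.
\end{claim}

By Corollary~\ref{c:parity}, a $j$-dependent set is $j'$-dependent for all $j'\le j$. So the claim applies to every non-zero $d$-relation $c$, and gives $|\supp c|\ge\mu_d\ge2^{d-40}$. As the proposition is trivial for $d<40$, it remains to prove the claim.

We use induction on $d$. The case $d=40$ holds because $\mu_{40}<2$. Let $d>40$, $j=\lfloor d/2\rfloor$ and $B=\supp c$.

Suppose first that $B$ is not $j$-dependent. Then $Z^j$ and $Z^{d-j}$ both project onto $\F_q^B$. Hence $\delta_d(c)\ge\rho_{j,d-j}(c)=|B|\ge\sigma_{j-2}\ge2^{j/2}$ by~\eqref{e:weak}, and so $\cost_d(c)\ge2^{d-39}\ge\mu_d$.

Now suppose that $B$ is $j$-dependent. Let $C$ be the union of all $j$-cyclic subsets of $B$, which is itself $j$-cyclic by~\eqref{e:union}. We show that $\delta_d(c|_C)\le\delta_d(c)$. Let $a+b=d$ with $a\le b$, so that $b\ge j$. For $i\in B\sm C$, the $i$th unit vector is orthogonal to all $j$-relations supported in $B$, so it agrees on $B$ with an element of $Z^j$. Multiplying by the $(b-j)$th power of a solution whose $i$th coordinate is $1$, we obtain $e^{(i)}\in Z^b$ that also agrees on $B$ with this unit vector. For $x\in Z^a$ and $x'\in Z^b$ we then have
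\[
\langle x,x'\rangle_{c|_C}=\Big\langle x,\ x'-\sum_{i\in B\sm C}x_i'e^{(i)}\Big\rangle_c.
\]
Thus $\rho_{a,b}(c|_C)\le\rho_{a,b}(c)$. Since $\rho_{a,b}=\rho_{b,a}$, this gives $\delta_d(c|_C)\le\delta_d(c)$.

Take $C'\se C$ as in Corollary~\ref{c:parity}. By Lemma~\ref{l:defect}(ii), $\cost_d(c|_{C'})\le\cost_d(c)+(d+1)\lambda_d$. Theorem~\ref{t:select} gives a vector $c^*$ with $\cost_d(c^*)\le\cost_d(c|_{C'})$ whose support is $(j-1)$-cyclic and is split by some $y$ and $z$. By~\eqref{e:halves}, the supports of $c^*y$ and $c^*z$ are disjoint and $(j-2)$-dependent, so the induction hypothesis applies to both. Using Lemma~\ref{l:defect}(iii) and $\lambda_d\ge\lambda_{d-1}$, we get
\[
\cost_d(c)+(d+1)\lambda_d\ \ge\ \cost_d(c^*)\ \ge\ \cost_{d-1}(c^*y)+\cost_{d-1}(c^*z)\ \ge\ 2\mu_{d-1}.
\]
The claim now follows from~\eqref{e:rec}.
\end{proof}

\subsection{Sharpness}\label{ss:sharp}

Let $q\ge3$ be any prime power and let $T\se\F_q$ have three elements. Let $H_d$ be the system whose solutions are parametrised by the forms
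\[
x+ty+\sum_{i=1}^{d-1}\omega_ih_i\qquad(t\in T,\ \omega\in\{0,1\}^{d-1}).
\]
It is irredundant and has $d+1$ degrees of freedom and $3\cdot2^{d-1}$ variables. Choose a non-zero $\gamma\in\F_q^T$ with $\sum_t\gamma_t=\sum_tt\gamma_t=0$. A product of $d$ solutions is a polynomial of degree at most $d$ in $(t,\omega)$, so each of its monomials either omits some $\omega_i$ or has degree at most one in $t$. Hence $c_{t,\omega}=(-1)^{\sum_i\omega_i}\gamma_t$ is a $d$-relation, and $H_d$ has complexity at least $d$.

For $F:\F_q^n\to[0,1]$ let $\Lambda_d(F)$ be the average, over the solutions of $H_d$, of the product of the values of $F$. The system $H_1$ is a three-term equation, so it is common~\cite{ccs}, that is, $\Lambda_1(F)+\Lambda_1(1-F)\ge1/4$. The Cauchy--Schwarz inequality gives $\Lambda_{d+1}(F)\ge\Lambda_d(F)^2$. By convexity, $\Lambda_d(F)+\Lambda_d(1-F)\ge2\cdot8^{-2^{d-1}}$, and so $H_d$ is common.

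\section{Proofs of Theorems~\ref{t:seven} and~\ref{t:girth}}\label{s:three}

Both proofs use the following lemma about points in the projective plane.

\begin{lem}\label{l:conic}
Let $6\le b\le k$, and let $u_1,\dots,u_b\in\F_q^3$ be pairwise linearly independent vectors, no four of which lie in a two-dimensional subspace. Then there are non-zero $\gamma_1,\dots,\gamma_b\in\F_q$ such that $\sum_i\gamma_iu_iu_i^\top$ has rank at most one.
\end{lem}

\begin{proof}
Take any five of the vectors, and let $u$ be one of them. The other four can be divided into two pairs, neither of which has $u$ in its span. So some product of two linear forms vanishes at these four and not at $u$. Thus any five of the vectors impose independent conditions on the six-dimensional space of quadratic forms.

It follows that for each $i$ there is, up to scaling, at most one non-zero quadratic form that vanishes at all $u_l$ with $l\ne i$. As $q>2b$, there is $u_0\in\F_q^3$ at which none of these forms vanishes. Then, for each $i\in[b]$, no non-zero quadratic form vanishes at all $u_l$ with $l\in\{0,\dots,b\}\sm\{i\}$, so the corresponding matrices $u_lu_l^\top$ span the symmetric matrices. Hence there is a linear dependence $\sum_{l=0}^b\gamma_lu_lu_l^\top=0$ with $\gamma_i\ne0$. By~\eqref{e:union}, a single dependence has $\gamma_i\ne0$ for all $i\in[b]$.
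\end{proof}

\subsection{Uncommon 7-variable systems}

We find six variables that do not form a split set, and construct a profile in which they outweigh all split sets.

\begin{proof}[Proof of Theorem~\ref{t:seven}]
An irredundant system with at least two variables has $m<k$. Suppose that $L$ is common. By Corollaries~\ref{c:parity} and~\ref{c:count}, the $v_i$ are pairwise linearly independent and every four-element set has rank at least three. Call a three-element set of rank two a \emph{line}. Distinct lines share at most one element. A six-element set of rank three is split exactly when it is the union of two disjoint lines, and larger sets of rank three are never split.

By hypothesis some seven-element set, say $\{1,\dots,7\}$, has rank three. It contains a six-element set $S$ that is not split. Indeed, suppose that $\{1,\dots,6\}$ is split, say with lines $\{1,2,3\}$ and $\{4,5,6\}$. If $\{2,\dots,7\}$ were also a union of two lines, one of them would meet $\{4,5,6\}$ twice and so equal it. The other would be $\{2,3,7\}$, which meets $\{1,2,3\}$ twice. So we may take $S=\{2,\dots,7\}$.

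Any five elements of $S$ have rank three, so $S$ is $1$-cyclic by~\eqref{e:union}. Every $1$-cyclic member of $\cE$ has at least four elements and hence rank at least three. Those that have rank three and are split are of two types:
\begin{itemize}
\item[(A)] four-element sets in which any three of the $v_i$ are linearly independent;
\item[(B)] unions of two disjoint lines.
\end{itemize}

Let $N$ be large, and put
\[
M=q^{2N},\qquad t=\Big\lceil\frac{(M-3)^3}{27(M-1)}\Big\rceil,\qquad\eps=\big(t(M-1)\big)^{-1/3}.
\]
Then $t=\Theta(M^2)$ and
\begin{equation}\label{e:params}
t(M-1)\eps^3=1,\qquad(M-3)\eps=3+O(M^{-2}).
\end{equation}
Let $U=E_1\oplus\dots\oplus E_t$, where $|E_l|=M$ for each $l$. Define $g:U\to[-1,1]$ to be $1$ at $0$, to be $-\eps$ on each $E_l\sm\{0\}$, and to be $0$ elsewhere. For $B$ of rank three put
\[
h(B):=|U|^3\,\Phi(B,g)=\sum_{\phi:V_B\to U}\ \prod_{i\in B}g(\phi(v_i)).
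\]

\begin{claim}\label{cl:h}
We have $|h(S)|=\Omega(M^{-1})$. Moreover, $h(B)=O(M^2)$ for $B$ of type \textup{(A)}, and $h(B)=O(M^{-5})$ for $B$ of type \textup{(B)}.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:h}]
Write $\phi=(\phi_1,\dots,\phi_t)$ with $\phi_l:V_B\to E_l$. The term of $\phi$ vanishes unless the supports $\{i\in B:\phi_l(v_i)\ne0\}$ are pairwise disjoint. In that case it is $(-\eps)^a$, where $a$ is their total size. The complement in $B$ of such a support is a \emph{flat}, that is, a set $F\se B$ containing every $i\in B$ with $v_i\in V_F$. For a flat $F$ of rank $3-j$, where $j\ge1$, the number of maps $V_B\to E_l$ with support $B\sm F$ is $M^j(1+O(M^{-1}))$. For $j=1$ it is exactly $M-1$.

As $S$ is not split, a map that contributes to $h(S)$ has at most one non-zero component. Suppose that $S$ contains $\ell$ lines. Its other proper flats are $15-3\ell$ pairs, six singletons and the empty set. By~\eqref{e:params},
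\begin{align*}
h(S)&=1+t(M-1)\big(-\ell\eps^3+(15-3\ell)\eps^4\big)-6tM^2\eps^5+tM^3\eps^6+O(M^{-2})\\
&=1-\ell+(6-3\ell)\eps+O(M^{-2}).
\end{align*}
This has order $M^{-1}$ if $\ell=1$, and order $1$ otherwise.

For type (A), a flat of rank $3-j$ has a complement of size $j+1$. So a contributing map has at most two non-zero components. The absolute weights of the choices for one component sum to $O\big(t\sum_{j=1}^3M^j\eps^{j+1}\big)=O(M)$. Hence $h(B)=O(M^2)$.

For type (B), let $A$ and $A'$ be the two lines, and let $u$ span $V_A\cap V_{A'}$. The vector $u$ is not proportional to any $v_i$ with $i\in B$, since no four-element set has rank two. We have $h(B)=\sum_{p\in U}G_A(p)G_{A'}(p)$, where
\[
G_A(p):=\sum_{\phi:V_A\to U,\ \phi(u)=p}\ \prod_{i\in A}g(\phi(v_i)).
\]
A non-zero map on $V_A$ kills at most one of the three vectors $v_i$, so only maps into a single $E_l$ contribute. Therefore $G_A$ vanishes outside $\bigcup_lE_l$, and $G_A(0)=1-t(M-1)\eps^3=0$. For $p\in E_l\sm\{0\}$ there are $M$ maps $V_A\to E_l$ sending $u$ to $p$, and exactly three of them kill one of the $v_i$. So by~\eqref{e:params},
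\[
G_A(p)=3\eps^2-(M-3)\eps^3=O(M^{-4}).
\]
The same holds for $A'$. There are $O(M^3)$ such points $p$, so $h(B)=O(M^{-5})$.
\end{proof}

By Lemma~\ref{l:profiles}, $w_1(B)=\E_c\,q^{-7N\rho_{1,1}(c)}$ is a profile. Lemma~\ref{l:conic}, applied in $V_S$, gives a vector $c$ with support $S$ and $\rho_{1,1}(c)\le1$. Hence $w_1(S)=\Omega(M^{-7/2})$. For type (A), Lemma~\ref{l:defect}(iv) gives $w_1(B)\le M^{-7}$, and for type (B) we use $w_1(B)\le1$. Thus $|\kappa_1w_1h|$ is $\Omega(M^{-9/2})$ at $S$ and $O(M^{-5})$ at all sets of types (A) and (B). Fix $N$ so large that the value at $S$ exceeds the values at these sets.

Finally, consider the profile $w(B)=\kappa_1(B)\,w_1(B)\,\Phi(B,g)\,q^{-N'r(B)}$. For large $N'$, every maximiser of $|w|$ on $\cE$ is $1$-cyclic and has rank three. It is of neither type, so it is not split. This contradicts Lemma~\ref{l:dominant}.
\end{proof}

\subsection{Subsystems of least rank}

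\begin{proof}[Proof of Theorem~\ref{t:girth}]
Suppose that $L$ is common, so that $s\ge3$. Any $s-1$ of the $v_i$ are linearly independent, so every $1$-cyclic set has rank at least $s-1$. Call $B$ \emph{uniform} if $r(B)=s-1<|B|$. Every $s$-element subset of a uniform set is $1$-cyclic, and hence so is the set itself, by~\eqref{e:union}. The set $B_0$ on which $L$ induces the given subsystem is uniform and belongs to $\cE$.

Let $B$ be uniform and put $m_B=|B|-s+1$. The $1$-relations supported in $B$ form the row space of an $m_B\times|B|$ matrix, whose columns we denote by $u_i$ for $i\in B$. A non-zero vector in this row space has at least $s$ non-zero entries, and so at most $m_B-1$ zero entries. Hence any $m_B$ of the columns are linearly independent.

\begin{claim}\label{cl:uniform}
If $B\in\cE$ is uniform and positive, then $|B|=s$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:uniform}]
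By Lemma~\ref{l:glue}, $B$ is split. A proper subspace of $V_B$ contains at most $s-2$ of the $v_i$, so $|B|\le2s-4$. Thus $B$ does not support two non-zero $1$-relations with disjoint supports. In other words, the $u_i$ are not covered by two proper subspaces of $\F_q^{m_B}$.

Suppose that $m_B\ge2$. Then $u_i\ne\pm u_j$ for $i\ne j$, so Lemma~\ref{l:glue} applies to the $u_i$ and gives an even function $g:\F_q^n\to\R$. The function $f(x)=\sum_\xi g(\xi)\chi(\xi\cdot x)$ is real-valued. By orthogonality of characters, $\Phi(B,f)$ is the sum of $\prod_{i\in B}g(\xi_i)$ over all $(\xi_i)_{i\in B}$ such that $\sum_{i\in B}\xi_i\cdot x_i$ vanishes on all solutions of $L$. These are exactly the tuples $(\phi(u_i))_{i\in B}$ with $\phi:\F_q^{m_B}\to\F_q^n$. Hence $\Phi(B,f)<0$, a contradiction.
\end{proof}

In case (i), Theorem~\ref{t:select} with $j=1$ and $(\alpha,\beta,\lambda)=(0,1,0)$ gives a positive uniform set in $\cE$. As $s$ is odd, this contradicts Claim~\ref{cl:uniform}.

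In case (ii), apply Lemma~\ref{l:conic} to the $s+2\ge6$ columns $u_i\in\F_q^3$ belonging to $B_0$. Let $c$ have support $B_0$ and entries $c_i=\gamma_i^{-1}$. The kernel of $\sum_i\gamma_iu_iu_i^\top$ has dimension at least two. For $\xi$ in this kernel, put $x_i=\gamma_i(\xi\cdot u_i)$ for $i\in B_0$. Then $\sum_ix_iu_i=0$, so $x$ is the restriction to $B_0$ of an element of $Z$. Also, for all $y\in Z$,
\[
\sum_{i\in B_0}c_ix_iy_i=\xi\cdot\sum_{i\in B_0}y_iu_i=0.
\]
The map $\xi\mapsto x$ is injective, so $\rho_{1,1}(c)\le r(B_0)-2=s-3$. As $Z^0$ has dimension one, it follows that $\delta_2(c)\le s-1$.

Now apply Theorem~\ref{t:select} with $j=1$, $d=2$ and $(\alpha,\beta,\lambda)=(0,s,1)$. Comparing with $c$, we obtain a vector $c^*$ with $\delta_2(c^*)\le s-1$ whose support $B\in\cE$ is uniform and positive. By Claim~\ref{cl:uniform}, $|B|=s$. Lemma~\ref{l:defect}(iv) then gives $\rho_{1,1}(c^*)\ge s-2>0$, and so $\delta_2(c^*)\ge s$ by Lemma~\ref{l:defect}(i). This contradiction completes the proof.
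\end{proof}

\section{Concluding remarks}\label{s:rems}

Theorem~\ref{t:main}(i) determines how large the complexity of a subsystem of a common system can be, given its number of degrees of freedom. We have not determined how many variables it can have. For $r\ge 2$, let $K_q(r)$ be the largest number of variables in a system with $r$ degrees of freedom that is induced by an irredundant common system over $\F_q$. For $q\ge3$ we have shown that
\[
3\cdot2^{r-2}\le K_q(r)\le\binom{2r-1}{r}<4^r,
\]
and that the lower bound is attained for $r=2$ and $r=3$.

\begin{question}
Is $K_q(r)=3\cdot2^{r-2}$ for all $r\ge4$ and $q\ge3$? If not, what is the exponential growth rate of $\max_qK_q(r)$?
\end{question}

The constant in Theorem~\ref{t:main}(ii) is lost in passing from odd sets to even ones. The natural guess is that the systems $H_d$ are extremal here too.

\begin{question}
Does every $d$-dependent set in an irredundant common system with a non-zero solution have at least $3\cdot2^{d-1}$ elements?
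\end{question}

This holds for $d=1$ by Corollary~\ref{c:parity}. It holds for $d=2$ by Corollary~\ref{c:count} and the first step in the proof of Lemma~\ref{l:conic}.

\end{document}
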